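\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\jin}{j_{\rm in}}
\newcommand{\js}{j_{\rm sat}}
\newcommand{\jo}{j_{\rm out}}
\title{Large diameter growth for vortex patches of unit area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given $N>1$, we construct a smooth, simply connected Euler patch of area
one that starts inside the unit disk and has diameter larger than $N$
throughout a time interval $[T,NT]$. The patch can be taken arbitrarily
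close in measure to a disk. Thus the initial diameter and the area give no
time-independent bound on the diameter, even near the Rankine vortex.
The growth is driven by small vortices near the center, whose rotation
slows down at a prescribed rate. Their far field traps a fluid particle
and carries it outward.
\end{abstract}
\maketitle

\section{Introduction}

We study the planar Euler equation for the vorticity,
\begin{equation}\label{euler}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad
 u=\nabla^\perp\psi,\qquad \psi=\frac1{2\pi}\log|\cdot|*\omega .
\end{equation}
We identify $\mathbb R^2$ with $\mathbb C$ and denote by $B_r$ the open
disk of radius $r$ about the origin.

Bounded, compactly supported data generate a unique global solution
\cite{Yud,MB}. If $\omega(0)=\one_{D_0}$, then $\omega(t)=\one_{D_t}$,
where $D_t$ is the image of $D_0$ under the flow. Smoothness of
$\partial D_t$ is preserved \cite{Chemin,BC}.

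The diameter of a patch can grow only slowly. The bound $O(t^{1/3})$ of
Marchioro \cite{Mar} was improved to $O((t\log t)^{1/4})$ in \cite{ISG}
and to $O(t^{1/4})$ in \cite{CFW}. In the other direction, Fan, Guo and
Luo \cite{FGL} recently found, for each $N$, a smooth simply connected
patch in $B_1$ whose diameter exceeds $N$ at some time. Their patches
approximate four point vortices, and the area tends to zero as
$N\to\infty$. This leaves room for a time-independent bound on
$\diam D_t$ in terms of $\diam D_0$ and $|D_0|$. We show that there is no
such bound, even for patches that are almost disks in measure.

\begin{theorem}\label{thm:main}
For every $N>1$ and $\delta>0$, there exist a simply connected domain
$D_0\subset B_1$ with $C^\infty$ boundary, a disk $B$, and a time $T>0$
such that
\[
 |D_0|=1,\qquad |D_0\triangle B|<\delta,
\]
and the Euler solution $\one_{D_t}$ satisfies
\begin{equation}\label{growth}
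 \diam D_t>N\qquad\text{for all }t\in[T,NT].
\end{equation}
\end{theorem}

This follows by scaling from a statement about the unit disk with one
thin spike.

\begin{theorem}\label{thm:disk}
Let $\rho>1+\sqrt2$. For every $N>1$ and $\delta>0$, the
$\delta$-neighborhood of $B_1\cup[0,\rho]$ contains a simply connected
domain $D_0$ with $C^\infty$ boundary such that $|D_0|=\pi$,
$|D_0\triangle B_1|<\delta$, and \eqref{growth} holds for some $T>0$.
\end{theorem}

By the $L^1$ stability of the disk \cite{WP,SV}, these patches satisfy
$|D_t\triangle B_1|\le C_\rho\sqrt\delta$ for all time when $\delta<1$.
So $L^1$ stability gives no uniform control of the diameter.

The patch depends on $N$. We do not settle the open problem, recalled in
\cite{FGL}, of whether a single patch can have diameter tending to
infinity. We also obtain no bound on $T$ or on the perimeter of $D_0$.
The number $1+\sqrt2$ comes from the largest adverse shear that a steady
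elliptical vortex can withstand, and we do not know whether it can be
lowered to $1$.

\subsection{Related work}

The closest earlier result is \cite{FGL}. From it we take the idea of
first transporting a passive particle and then attaching it to a patch by
thin corridors. The transport mechanism there is a three-vortex motion
near a separatrix, transferred to patches by the concentration theory of
\cite{MP}. The transfer needs cores that are small in terms of $N$, so a
different mechanism is required at fixed area.

For vorticity of both signs, unbounded spreading is known \cite{ISG,Zb}.
For patches near a disk, growth of the perimeter has been obtained from
differential rotation \cite{CJ,DEJ}.

Several of our ingredients are classical or come from physics. Steady
ellipses in a shear are due to Moore and Saffman \cite{MS} and Kida
\cite{Kida}, and the Fourier analysis of an elliptical boundary goes back
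to Love \cite{Love}. The radial migration of clumps and holes in a
background vortex was studied by Schecter and Dubin \cite{SD}. In plasma
physics, holes and clumps are a known source of waves with sweeping
frequency \cite{BBP}. Transport by a slowly moving resonance, and release
from it, belong to the theory of adiabatic invariants \cite{Hen,AKN}. We
prove the versions of these facts that we use.

\subsection{Outline of the construction}
There are five steps.

\medskip
\textbf{Step 1: Reduction to bounded vorticity.}
Every compactly supported vorticity with values in $[0,1]$ is a weak
limit of smooth simply connected patches. It is therefore enough to find
such a vorticity, close to $\one_{B_1}$ in $L^1$, whose flow takes one
particle from radius $\rho$ beyond radius $N$.

\medskip
\textbf{Step 2: Three resonant circles.}
We modify $\one_{B_1}$ radially near the origin, making its angular
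velocity nonmonotone. Each angular velocity $c$ in the relevant range is
then attained on an inner circle and a middle circle, both very small,
and on an outer circle of radius about $(2c)^{-1/2}$.

\medskip
\textbf{Step 3: Drifting satellites.}
On the middle circle we place alternating small vortices with
circulations $\pm\e^2$ relative to the background. Their total angular
impulse vanishes to leading order, so they can drift across the circles
together. Their angular velocity $c$ changes on the time scale
$\e^{-2}$. If the drift is slow enough, their field traps a particle near
the outer circle, and the particle moves outward as $c$ decreases.

\medskip
\textbf{Step 4: Control by a leaking ballast.}
The field on the outer circle is very weak, so the drift must be kept
very slow all along. To achieve this we trap a vorticity of size $O(\e^4)$
in $L^1$, the \emph{ballast}, near the inner circle. The inner trap
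shrinks and releases the ballast layer by layer. Choosing the vorticity
of the layers prescribes the torque on the satellites, and hence their
drift.

\medskip
\textbf{Step 5: Long-time estimates.}
All contours stay close to steady shapes whose linearized energy is
definite. Energy estimates and averaging then justify the reduced motion
for times of order $\e^{-2}$.

\section{The radial vortex}\label{sec:radial}

\subsection{Notation and conventions}
We write $x=\sqrt{2j}\,e^{i\theta}$. The area element is $dj\,d\theta$,
and particles obey $\dot\theta=\partial_j\psi$,
$\dot j=-\partial_\theta\psi$. A material curve $j=\eta(t,\theta)$
satisfies
\begin{equation}\label{graph}
 \partial_t\eta=-\partial_j\psi\,\partial_\theta\eta-\partial_\theta\psi
 =-\partial_\theta\bigl[\psi(\eta(t,\theta),\theta)\bigr].
\end{equation}

Fix $\rho>1+\sqrt2$, $N>\rho$ and $\delta\in(0,1)$. We shall choose, in
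this order, a large integer $m$, a small $J_1>0$ and a small $\e>0$. In
this section, constants $C$ are independent of $m$ and $J_1$. Afterwards
they may depend on everything except $\e$, and $o(1)$ refers to $\e\to0$.

\subsection{Construction}
Since $(1+\sqrt2)^{-2}=3-2\sqrt2$, we can fix $\cC=[c_0,c_1]$ with
\begin{equation}\label{band}
 c_0=\frac1{10(N+1)^2},\qquad \rho^{-2}<2c_1<3-2\sqrt2 .
\end{equation}
Put $\sigma=c_0/2$, $J_4=1/2$, $J_3=\delta/20$, $J_2=c_0J_3$, and let
$0<J_1\le J_2/5$. Define
\[
 \bar\omega=\sum_{l=1}^4d_l\one_{\{j<J_l\}},\qquad
 (d_1,d_2,d_3,d_4)=\bigl(-\tfrac12,\ \tfrac12-\sigma,\ \sigma-1,\ 1\bigr).
\]
From the origin outward, $\bar\omega$ takes the values
$0,\frac12,\sigma,1,0$. We have
$\|\bar\omega-\one_{B_1}\|_{L^1}<\delta/2$ and
$\Gamma:=\int_0^\infty\bar\omega\,dj\in[\frac14,\frac12]$.

The angular velocity is $\Omega(j)=\frac1{2j}\int_0^j\bar\omega$. With
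$b=\frac14(J_2-J_1)-\frac12\sigma J_2>0$, it equals
\[
 \frac14\Bigl(1-\frac{J_1}j\Bigr)\ \text{on }[J_1,J_2],\qquad
 \frac\sigma2+\frac bj\ \text{on }[J_2,J_3],\qquad
 \frac\Gamma{2j}\ \text{on }[J_4,\infty).
\]
In particular $\Omega(J_1)=0$, $\Omega(J_2)\ge\frac15$,
$\Omega(J_3)\le c_0/2$ and $\Omega(J_4)\ge\frac14$. Hence
\begin{equation}\label{sign}
 d_l\bigl(\Omega(J_l)-c\bigr)\ge C^{-1},\qquad c\in\cC,\quad 1\le l\le4.
\end{equation}
For $c\in\cC$, the equation $\Omega(j)=c$ has one root in the interior of
each of the three intervals above:
\[
 \jin(c)=\frac{J_1}{1-4c},\qquad \js(c)=\frac b{c-\sigma/2},\qquad
 \jo(c)=\frac\Gamma{2c}.
\]

\subsection{Response of the four interfaces}
Let $q(j,j')=\min\{j/j',j'/j\}^{1/2}$. The nonradial part of
$\log|x-x'|$ is $-\sum_{k\ge1}k^{-1}q^k\cos k(\theta-\theta')$.
Displace the interfaces to $j=J_l+\zeta_l(\theta)$, where each $\zeta_l$
has mean zero and period $2\pi/m$. In a frame rotating at speed $c$, and
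with an added stream function $\psi^{\rm ext}$, the linearization of
\eqref{graph} is
\begin{equation}\label{linear}
 \partial_t\zeta_l=-\partial_\theta\bigl[(\cH_c\zeta)_l
 +\psi^{\rm ext}(J_l,\cdot)\bigr].
\end{equation}
On the Fourier mode $k\in m\mathbb Z\setminus\{0\}$,
\[
 (\cH_c\zeta)_l=(\Omega(J_l)-c)\zeta_l
 -\frac1{2|k|}\sum_{l'}d_{l'}q(J_l,J_{l'})^{|k|}\zeta_{l'} .
\]
The \emph{ring} at $(j',\theta')$ consists of $m$ unit point vortices at
$(j',\theta'+2\pi n/m)$.

\begin{lemma}[Steady response]\label{lem:response}
For large $m$ and all $c\in\cC$, the following hold.
\begin{enumerate}
\item[(i)] The form $\sum_ld_l\int\tilde\zeta_l(\cH_c\zeta)_l\,d\theta$ is
symmetric and coercive on $L^2$.
\item[(ii)] If $\psi^{\rm ext}$ is generated by the ring at $(j',0)$, where
$j'\ne J_l$, then \eqref{linear} has a unique steady solution, and it is
smooth. The nonradial part of the stream function of the ring and this
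response is
\[
 \mathcal P(j,j',\theta)=-\frac m{2\pi}\sum_{k=m,2m,\dots}
 \frac{g_k(j,j')}k\cos k\theta,\qquad g_k=q^k(1+e_k),
\]
where $0\le e_k\le C/k$.
\item[(iii)] We have $|\frac d{dc}e_k(\jin,\js)|\le C$ and
$e_k(\js,\js)\le Ce^{-k/C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{sign} and $|k|\ge m$. It gives existence and
uniqueness in (ii), mode by mode. The steady equation says that
$\zeta_l=-\mathcal P(J_l,j',\cdot)/(\Omega(J_l)-c)$. Therefore
\[
 g_k(j,j')=q(j,j')^k+\sum_l\gamma_l\,q(j,J_l)^kg_k(J_l,j'),\qquad
 \gamma_l=\frac{d_l}{2k(\Omega(J_l)-c)}\in\Bigl(0,\frac Ck\Bigr].
\]
Iterating, we obtain
\begin{equation}\label{series}
 e_k(j,j')=\sum_{n\ge1}\sum_{l_1,\dots,l_n}\gamma_{l_1}\cdots\gamma_{l_n}
 \Bigl[\frac{q(j,J_{l_1})q(J_{l_1},J_{l_2})\cdots q(J_{l_n},j')}
 {q(j,j')}\Bigr]^k .
\end{equation}
Each bracket is at most $1$, because $-\log q$ is a distance. This proves
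(ii). Along $(j,j')=(\jin(c),\js(c))$, each term has logarithmic
$c$-derivative $O(k+n)$. For $j=j'=\js$, each bracket is at most
$e^{-1/C}$. These two facts give (iii).
\end{proof}

\subsection{The two pendulums}
Take a positive ring at $(\js(c),0)$ and a negative ring at
$(\js(c),\phi)$, where $0<\phi<2\pi/m$. Their radial parts cancel, and
together with their responses they generate
\[
 P(j,\theta;c,\phi)=\mathcal P(j,\js,\theta)-\mathcal P(j,\js,\theta-\phi).
\]
By reflection symmetry, a ring receives no radial velocity from itself or
from its own response. Thus both rings have
$\dot j=-\partial_\theta\mathcal P(\js,\js,\phi)$. The corresponding rate
of change of $c$ is
\begin{equation}\label{v}
 v(c,\phi)=-\Omega'(\js)\frac m{2\pi}\Bigl[\frac12\cot\frac{m\phi}2
 +\sum_{k=m,2m,\dots}e_k(\js,\js)\sin k\phi\Bigr].
\end{equation}
For $j_*=\jin(c)$ or $\jo(c)$, define the pendulum Hamiltonian
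\[
 H_*(\theta,w;c,\phi)=\frac12\Omega'(j_*)w^2+P(j_*,\theta)
 +\frac{v}{\Omega'(j_*)}\,\theta .
\]
For frozen $(c,\phi)$, its orbits solve $\theta''=-U_*'(\theta)$, where
$U_*=\Omega'(j_*)P(j_*,\theta)+v\theta$.

\begin{lemma}[Choice of $m$ and $J_1$]\label{lem:choice}
There exist $m$ with $e^{mc_0}>N$, a value of $J_1$, and a smooth
$\varphi:\cC\to(0,2\pi/m)$ such that the following hold for $(c,\phi)$
near the graph of $\varphi$.
\begin{enumerate}
\item[(i)] We have $v<0$ and $\frac d{dc}\log|v(c,\varphi(c))|\ge m$.
\item[(ii)] Modulo $2\pi/m$, the Hamiltonian $H_{\rm in}$ has exactly two
critical points, a nondegenerate center and a nondegenerate saddle. The
region enclosed by the homoclinic loop, called the \emph{trap}, has a
smooth area $A(c,\phi)$, and $\frac d{dc}A(c,\varphi(c))>0$.
\item[(iii)] The Hamiltonian $H_{\rm out}$ has a nondegenerate center
depending smoothly on $(c,\phi)$.
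\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Choice of $m$.}
Set $\alpha(c)=\pi^{-1}\Omega'(\jin)g_m(\jin,\js)>0$. We have
$\Omega'(\jin)=(1-4c)^2/(4J_1)$ and
$\frac d{dc}\log q(\jin,\js)^m\ge2m$. By
Lemma~\ref{lem:response}(iii), for large $m$,
\[
 (\log\alpha)'\ge m,\qquad v(c,\pi/m)=0,\qquad
 |\partial_\phi v(c,\pi/m)|\ge C^{-1}.
\]
Moreover $q(\js,\jo)^2\le\frac1{10}$. So, for large $m$ and $\phi=\pi/m$,
the function $U_{\rm out}$ is a positive multiple of a small $C^2$
perturbation of $\cos m\theta$, in the variable $m\theta$. Since
$g_m\ge q^m$, this multiple is bounded below independently of $J_1$. Fix
such an $m\ge3$ with $e^{mc_0}>N$.

\medskip\noindent
\textbf{Step 2: Choice of $J_1$.}
Let $J_1\to0$. By \eqref{series}, each $c$-derivative of $g_k$ along the
resonant circles is bounded by $q^k$ times a polynomial in $k$, uniformly
in $J_1$. Hence $\alpha$ and all its derivatives are $O(J_1^{m/2-1})$.
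The implicit function theorem gives $\varphi$ with
\[
 v(c,\varphi(c))=-\tfrac12m\alpha(c),\qquad
 \varphi\to\pi/m\ \text{ in }C^\infty(\cC).
\]
This proves (i). It also proves (iii), since the nondegenerate minimum of
$U_{\rm out}$ persists.

As $q(\jin,\js)\to0$, the harmonics $k\ge2m$ are negligible on the inner
circle. On the graph of $\varphi$ we therefore have
\[
 U_{\rm in}/\alpha\longrightarrow-\cos m\theta-\tfrac12m\theta,
\]
locally uniformly with all derivatives in $(\theta,c)$. The limit has one
nondegenerate minimum and one nondegenerate maximum per period. Its loop
runs from the maximum $\theta_0$ to a simple turning point $\theta_1$.
For nearby potentials $U$, the difference $U(\theta_0)-U(\theta)$ on the
loop equals $(\theta-\theta_0)^2|\theta-\theta_1|$ times a smooth
positive function. Thus the enclosed area is smooth in the parameters, and
\[
 A(c,\varphi(c))=\frac{\sqrt{\alpha(c)}}{\Omega'(\jin(c))}\,\kappa(c),
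\]
where $\kappa$ tends to a positive constant in $C^1$. The denominator
decreases in $c$, and $(\log\alpha)'\ge m$. This gives (ii) for small
$J_1$.
\end{proof}

From now on $m$ and $J_1$ are fixed.

\section{Contour motion and the slow variables}\label{sec:contours}

\subsection{The equations}
We consider $m$-fold symmetric solutions which, in a frame rotated by an
angle $\Theta(t)$, have the form
\begin{equation}\label{ansatz}
 \omega=\sum_ld_l\one_{\{j<J_l+\e^2\zeta_l(\theta)\}}
 +\omega_+\one_{\Sigma_+}+\omega_-\one_{\Sigma_-}+\e^4f,
 \qquad \omega_+=1-\sigma,\quad\omega_-=-\sigma .
\end{equation}
From now on $\theta$ is measured in this frame. The ballast $f$ is
supported in the annulus $\mathcal A=\{j\in\jin(\cC)\}$. The set
$\Sigma_\pm$ consists of the $m$ rotated copies of the satellite
\[
 \bigl\{e^{i\theta_\pm}\bigl(\sqrt{2j_\pm}+\e y\bigr):
 |y|^2/2<\eta_\pm(\arg y)\bigr\},\qquad \theta_+=0,\quad\theta_-=\phi .
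\]
In the variable $y$, the satellite is required to have area
$1/|\omega_\pm|$ and centroid $0$. This defines $j_\pm$, $\phi$ and
$\Theta$. Each satellite has circulation $\pm\e^2$.

The area fixes the mean of $\eta_\pm$. The derivative of the first moment
$\frac13\int(2\eta)^{3/2}e^{i\vartheta}d\vartheta$ with respect to the first
harmonics of $\eta$ is a positive Gram matrix. Near centered ellipses,
$\eta_\pm$ is therefore a smooth function of its modes $|k|\ge2$, which
we use as coordinates. Let $\X^n$ be the resulting closed subspace of
$H^n(\mathbb T)^6$ for the unknown $Y=(\eta_+,\eta_-,\zeta)$. Its norm is
$\|\cdot\|_n$, and $\Pi$ is the orthogonal projection onto it.

The slow variables are $p=(c,\phi,\xi)$, where $c=\Omega(j_+)$ and $\xi$
is defined by
\begin{equation}\label{xi}
 j_--j_+=\e^2\Bigl(\xi+I_+-I_-+\frac1{2m}\sum_ld_l\int_0^{2\pi}\zeta_l^2
 \,d\theta\Bigr).
\end{equation}
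Here $I_\pm$ is the mean of $|y|^2/2$ over the satellite. Inserting
\eqref{ansatz} in the conserved quantity $\int j\omega\,dx$, we find
\begin{equation}\label{impulse}
 \xi-\frac1m\int jf\,dx=\text{constant}.
\end{equation}

A map $F$ is of \emph{transport type} if
$F(Y)=\Pi(V(Y)\partial Y)+W(Y)$, where $V$ and $W$ are smooth maps from an
open subset of $\X^n$ to $H^n$ for every $n\ge3$. The product is
componentwise, and $\partial$ is the angular derivative.

Let $\bar\psi$ be the stream function of $\bar\omega$, and put
\[
 \Psi(y)=\e^{-2}\bigl[\bar\psi(x)-\tfrac c2|x|^2\bigr]_{x=\sqrt{2\js}}
 ^{x=\sqrt{2\js}+\e y}=\tfrac12(\sigma-2c)y_1^2+O(\e).
\]
This function is smooth up to $\e=0$. We define a vector field
$F_0(Y,c,\phi)$ as follows. Its $\eta_\pm$ component moves a patch of
vorticity $\omega_\pm$ by its own velocity plus $\nabla^\perp\Psi$, minus
the mean of $\nabla^\perp\Psi$ over the patch. Its $\zeta$ component is
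the right side of \eqref{linear}, with $\psi^{\rm ext}$ generated by the
positive ring at $(\js,0)$ and the negative ring at $(\js,\phi)$.
Finally, $\mathcal Bf$ has zero $\eta_\pm$ components, and its $\zeta$
component is the forcing in \eqref{linear} generated by $f$.

\begin{lemma}\label{lem:equations}
Suppose that $p$ stays in a compact subset of
$\cC\times(0,2\pi/m)\times\mathbb R$, that $\|\zeta\|_3$ is bounded, and
that the satellites stay $H^3$-close to a compact family of centered
ellipses. Then, for small $\e$,
\begin{equation}\label{system}
\begin{aligned}
 \dot Y&=F_0(Y,c,\phi)+\e^2F_1(Y,p)+\e^2\mathcal Bf+\e^4F_2(Y,p)f,\\
 (\dot c,\dot\phi,\dot\Theta-c)&=\e^2G_1(Y,p)+\e^4G_2(Y,p)f .
\end{aligned}
\end{equation}
The $F_i$ are of transport type and the $G_i$ are smooth. All depend
smoothly on $p$ and on $\e\ge0$, and they act on $f$ by integration
against smooth kernels.
\end{lemma}

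\begin{proof}
By \eqref{graph} and Lemma~\ref{lem:trace}, the self-induced motion of
each contour is of transport type. Distinct contours stay a fixed
distance from each other and from $\mathcal A$, so all other interactions
have smooth kernels.

A satellite does not move its own centroid. The remaining velocity near
it is the sum of $\nabla^\perp\bar\psi$, $\e^2$ times a smooth field due
to $\zeta$ and the other satellites, and $\e^4$ times the field of $f$.
The mean of a smooth field over a satellite is its value at the centroid
plus $\e^2$ times a smooth function. Together with \eqref{xi}, this gives
the second line of \eqref{system}.

In the variable $y$, the same remaining velocity appears with its mean
subtracted and is then divided by $\e$. This operation preserves orders
in $\e$. The frame of the satellite rotates at speed $c$, up to the terms
just computed. Replacing $j_-$ by $j_+$ costs a term of order $\e^2$, by
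\eqref{xi}. This gives the $\eta_\pm$ components.

For the interfaces, divide \eqref{graph} by $\e^2$ and expand in
$\e^2\zeta$. The field of a satellite is that of a point vortex at its
centroid, plus $\e^4$ times a smooth field. The leading terms give
\eqref{linear}, and the others have the stated form.
\end{proof}

\subsection{Steady shapes}
The next lemma is proved in Appendix~\ref{app:steady}. It is where the
constant $3-2\sqrt2$ in \eqref{band} is needed.

\begin{lemma}[Steady shapes and their energy]\label{lem:steady}
For small $\e\ge0$, the equation $F_0=0$ has a smooth solution
$Y_0(c,\phi)$, depending smoothly on $(c,\phi,\e)$, with the following
properties.
\begin{enumerate}
\item[(i)] Its satellites are symmetric under $y_2\mapsto-y_2$, and they
are ellipses when $\e=0$.
\item[(ii)] The operator $L=\partial_YF_0(Y_0)$ is an isomorphism
$\X^{n+1}\to\X^n$ for all $n\ge0$.
\item[(iii)] There is an inner product $\mathcal E$ on $\X^3$, smooth in
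$(c,\e)$ and equivalent to the usual one, such that for smooth $z$
\[
 \mathcal E(z,Lz)=0,\qquad
 |\mathcal E(z,\Pi(V\partial z))|\le C\|V\|_3\|z\|_3^2 .
\]
\end{enumerate}
\end{lemma}

By (i), the mean of $\nabla^\perp\bar\psi$ over a steady satellite has no
radial component. The proof of Lemma~\ref{lem:equations}, \eqref{v} and
\eqref{xi} therefore give
\begin{equation}\label{G}
 G_1(Y_0,p)=\bigl(v+O(\e^2),\ \Omega'(\js)\xi+\beta+O(\e),\
 \beta_++O(\e)\bigr),
\end{equation}
where $\beta$ and $\beta_+$ are smooth functions of $(c,\phi)$ alone. We
do not need their values.

\subsection{The reduced system and the initial data}
In the slow time $\tau=\e^2t$, the limiting system will be
\begin{equation}\label{reduced}
\begin{gathered}
 c'=v(c,\phi),\qquad \phi'=\Omega'(\js(c))\xi+\beta(c,\phi),\qquad
 \xi'=M(A_{\min})\,\jin'(c)\,v(c,\phi),\\
 A_{\min}(\tau)=\min_{0\le\tau'\le\tau}A(c(\tau'),\phi(\tau')).
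\end{gathered}
\end{equation}
The function $M$ describes the ballast. We choose it so that
\eqref{reduced} has a prescribed solution $p^0=(c^0,\phi^0,\xi^0)$.

Let $c^0$ solve $c'=v(c,\varphi(c))$ with $c^0(0)=\Gamma/\rho^2$, and set
$\phi^0=\varphi(c^0)$. Put $c_N=\Gamma/(N+1)^2$. Define $\tau_N<\tau_1$
by $c^0(\tau_N)=c_N$ and $c^0(\tau_1)=c_N/2$. On $[0,\tau_1]$, the
function $c^0$ stays in the interior of $\cC$. With
$v_N=|v(c_N,\varphi(c_N))|$, Lemma~\ref{lem:choice}(i) gives
\begin{equation}\label{ratio}
 \tau_N\le\frac1{mv_N},\qquad
 \tau_1-\tau_N\ge\frac{e^{mc_N/2}-1}{mv_N},\qquad\text{hence}\quad
 \tau_1\ge N\tau_N .
\end{equation}
Define $\xi^0$ by the second equation of \eqref{reduced}. By
Lemma~\ref{lem:choice}(ii), $A^0=A(c^0,\phi^0)$ has negative derivative.
The third equation thus defines a smooth function $M$ on
$[A^0(\tau_1),A^0(0)]$. Extend it smoothly to $[0,A^0(0)]$ with $M(0)=0$.
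Then $p^0$ solves \eqref{reduced}.

Let $a(\theta,w;c,\phi)$ be the area enclosed by the frozen pendulum
orbit through $(\theta,w)$. In the coordinate
$w=(j-\jin(c^0(0)))/\e$, we set
\begin{equation}\label{ballast}
 f(0)=\e^{-1}M'(a)\quad\text{in the $m$ initial traps},\qquad
 f(0)=0\quad\text{elsewhere}.
\end{equation}
Since $f$ is transported, $\|f\|_{L^1}\le C$ and
$\|f\|_{L^\infty}\le C/\e$ at all times.

We need two correctors. Define $Y_1(p)$ by
\begin{equation}\label{Y1}
 LY_1=\partial_cY_0\,G_{1,1}(Y_0,p)+\partial_\phi Y_0\,G_{1,2}(Y_0,p)
 -F_1(Y_0,p).
\end{equation}
For $x'=(j',\theta')\in\mathcal A$, let $\zeta^{x'}$ be the steady response
to the ring at $x'$ in the frame rotating at speed $\Omega(j')\in\cC$.
Put $\mathcal Rf=(0,0,\frac1m\int\zeta^{x'}f(x')\,dx')$ and
\[
 z=Y-Y_0-\e^2(Y_1+\mathcal Rf).
\]
The initial vorticity is determined by \eqref{ballast}, $p(0)=p^0(0)$ and
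$z(0)=0$. The satellites lie where $\bar\omega=\sigma$, and the ballast
lies where $\bar\omega=\frac12$. So, for small $\e$,
\begin{equation}\label{data}
 0\le\omega(0)\le1,\qquad \operatorname{supp}\omega(0)\subset B_{1+\delta},
 \qquad\|\omega(0)-\one_{B_1}\|_{L^1}<\delta .
\end{equation}

Fix $r_0>0$ so small that, on the closed $r_0$-neighborhood of the path
$p^0$, Lemma~\ref{lem:choice} applies and $c$ is interior to $\cC$. Let
$T_\e\le\tau_1\e^{-2}$ be the largest time up to which the Yudovich
solution has the form \eqref{ansatz} and
\begin{equation}\label{boot}
 |p(t)-p^0(\e^2t)|\le r_0,\qquad \|z(t)\|_3\le\e^2,\qquad
 \operatorname{supp}f(t)\subset\mathcal A .
\end{equation}
The contours stay smooth on this interval \cite{Chemin,BC}, since the
velocity of the ballast is smooth near them. If $T_\e<\tau_1\e^{-2}$,
then one of the three conditions is saturated at $T_\e$.

On $[0,T_\e]$ we have $Y=Y_0+O(\e^2)$. By \eqref{system} and \eqref{G},
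\begin{equation}\label{slow}
 \dot c=\e^2v+O(\e^4),\qquad
 \dot\phi=\e^2(\Omega'(\js)\xi+\beta)+O(\e^3),
\end{equation}
and $\dot\Theta=c+\e^2\beta_++O(\e^3)$. The velocity of $\e^4f$ is bounded
everywhere by $C\e^4\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}\le C\e^{7/2}$.
Particles with $j\in\jin(\cC)\cup\jo(\cC)$ therefore obey
\begin{equation}\label{particle}
 \dot\theta=\Omega(j)-c+\e^2(\partial_jP-\beta_+)+O(\e^3),\qquad
 \dot j=-\e^2\partial_\theta P+O(\e^{7/2}).
\end{equation}
Finally, \eqref{impulse} gives
\begin{equation}\label{xidot}
 \dot\xi=-\frac{\e^2}m\int f\,\partial_\theta P\,dx+O(\e^{7/2}).
\end{equation}
In particular $\dot p=O(\e^2)$.

\section{Particle motion near the resonant circles}\label{sec:particles}

All statements in this section concern the interval $[0,T_\e]$. Near a
resonant circle $j_*$, we use the variables $w=(j-j_*(c(t)))/\e$ and
$s=\e t$. The flow preserves $d\theta\,dw$.

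\subsection{Trapping and release}

\begin{lemma}[Adiabatic invariance]\label{lem:adiabatic}
Let $\mathcal O$ be a compact set of points $(\theta,w,c,\phi)$ lying
inside the open inner traps, or in a small neighborhood of the outer
centers. While a particle stays in $\mathcal O$, its value of $a$ changes
by $o(1)$, uniformly.
\end{lemma}

\begin{proof}
Since $j_*'(c)=1/\Omega'(j_*)$, equations \eqref{slow} and
\eqref{particle} give, for bounded $w$,
\begin{equation}\label{pendulum}
 \frac{d\theta}{ds}=\partial_w(H_*+\e H_1)+o(\e),\qquad
 \frac{dw}{ds}=-\partial_\theta(H_*+\e H_1)+o(\e).
\end{equation}
Here $H_1=\frac16\Omega''(j_*)w^3+(\partial_jP(j_*,\theta)-\beta_+)w$.
The parameter $\lambda=(c,\phi)$ satisfies $d\lambda/ds=\e\ell(p)+o(\e)$
with $\ell$ smooth. Hence
\[
 \frac{da}{ds}=\e\bigl(\{a,H_1\}+\partial_\lambda a\cdot\ell(p)\bigr)+o(\e).
\]
Both terms in the parentheses have mean zero on each frozen orbit. The
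first is a constant multiple of the derivative of $H_1$ along the orbit.
For the second, write $a=\mathsf a(H_*,\lambda)$ and use
\[
 \partial_H\mathsf a=\pm\oint ds,\qquad
 \partial_\lambda\mathsf a=\mp\oint\partial_\lambda H_*\,ds .
\]
The periods are bounded above and below on $\mathcal O$, where at a
center we use the period of small oscillations. During one period, the
particle stays within $O(\e)$ of a frozen orbit and $p$ changes by
$O(\e)$. So $a$ changes by $o(\e)$ per period. There are $O(\e^{-1})$
periods, and an incomplete one contributes $O(\e)$.
\end{proof}

Take $K$ so large that all inner traps lie in $|w|<K/2$. For a particle
starting in an inner trap, let $t_{\rm ex}$ be the first time at which
$|w|=K$, or $\infty$ if there is none.

\begin{lemma}[Released particles stay behind]\label{lem:release}
If $K$ is large enough, every such particle satisfies
\[
 j(t)=\jin\bigl(c(\min\{t,t_{\rm ex}\})\bigr)+O(\e).
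\]
\end{lemma}

\begin{proof}
Only $t>t_{\rm ex}$ needs an argument. On $\mathcal A$, the quantity
$\Delta=\Omega(j)-c$ is comparable to $\e w$, and $\dot\Delta=O(\e^2)$.
For $|w|\ge K/2$, set
\[
 \tilde\jmath=j+\e^2P/\Delta,\qquad
 \tilde w=(\tilde\jmath-\jin(c))/\e=w+O(|w|^{-1}).
\]
By \eqref{particle}, the terms $\e^2\partial_\theta P$ cancel in the
derivative of $\tilde\jmath$. With constants independent of $K$,
\[
 \frac{d\tilde\jmath}{ds}=\e\,O(w^{-2}+\e^{3/2}),\qquad
 \frac{d\tilde w}{ds}=-\jin'(c)v+O(w^{-2}+\e^{3/2}).
\]
Since $\jin'>0>v$, we get $d\tilde w/ds\ge\kappa>0$ for large $K$. Hence
the particle never reaches $w=-K$. After it reaches $w=K$, it satisfies
$w\ge K/2+\kappa(s-\e t_{\rm ex})$. Integrating the first equation over
$s\le\tau_1/\e$, we see that $\tilde\jmath$, and thus $j$, changes by
$O(\e)$ after $t_{\rm ex}$. In particular the particle remains in
$\mathcal A$.
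\end{proof}

\subsection{The limit of the ballast}
Extend $p$ as a constant beyond $T_\e$. Since $\dot p=O(\e^2)$, there is a
sequence $\e\to0$ along which
\[
 \e^2T_\e\to\tau_\infty\in[0,\tau_1],\qquad
 p(\e^{-2}\tau)\to\hat p(\tau)=(\hat c,\hat\phi,\hat\xi)(\tau)
 \quad\text{uniformly}.
\]
We work along this sequence from now on.

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item[(i)] The path $\hat p$ solves \eqref{reduced} on $[0,\tau_\infty]$.
\item[(ii)] For every $h>0$ and every continuous $\chi$ on $\mathcal A$,
\[
 \e^2\int_{0\le t\le T_\e-h}\Bigl|\int\bigl(f(t+h)-f(t)\bigr)\chi\,dx\Bigr|
 \,dt\longrightarrow0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\tau_\infty>0$. We take $\theta$ modulo $2\pi/m$ and form
$A_{\min}$ from $\hat p$.

\medskip\noindent
\textbf{Step 1: The trapped set.}
For $0<\tau<\tau_\infty$, let $E_\e(\tau)$ be the set of points of the
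initial trap for which $\e^2t_{\rm ex}>\tau$. We claim that, for the
measure $d\theta\,dw$,
\begin{equation}\label{trapped}
 \bigl|E_\e(\tau)\,\triangle\,\{a<A_{\min}(\tau)\}\bigr|\to0 .
\end{equation}
By Lemma~\ref{lem:adiabatic}, $E_\e(\tau)$ contains
$\{a<A_{\min}(\tau)-\kappa\}$ for any fixed $\kappa>0$ and small $\e$.
It remains to show that $\limsup|E_\e(\tau)|\le A_{\min}(\tau)$.

Fix $\tau'<\tau$ and $\Lambda>0$, and freeze the parameters at
$\hat p(\tau')$. By \eqref{pendulum}, for small $\e$ the image of
$E_\e(\tau)$ at slow time $\tau'$ consists of points whose frozen orbit
stays in $|w|\le K+1$ for $0\le s\le\Lambda$. Since $v\ne0$, a frozen
forward orbit with bounded $w$ has bounded lifted angle. It therefore
lies in the closed trap or on a stable separatrix. Letting
$\Lambda\to\infty$, we obtain
$\limsup|E_\e(\tau)|\le A(\hat c(\tau'),\hat\phi(\tau'))$. Minimizing over
$\tau'$ proves \eqref{trapped}.

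\medskip\noindent
\textbf{Step 2: The reduced system.}
The first two equations follow from \eqref{slow}. By \eqref{impulse},
\eqref{ballast} and Lemma~\ref{lem:release},
\[
 \xi(\e^{-2}\tau)-\xi(0)=\int_0^\tau\Bigl(\int_{E_\e(\tau')}M'(a)
 \,d\theta\,dw\Bigr)\jin'(\hat c)\,v(\hat c,\hat\phi)\,d\tau'+o(1).
\]
By \eqref{trapped} and $M(0)=0$, the inner integral tends to
$M(A_{\min}(\tau'))$. This proves (i).

\medskip\noindent
\textbf{Step 3: Phase mixing.}
By density, we may take $\chi=\chi_0(j)e^{ik\theta}$ with $\chi_0$ smooth.
Let $D(t)$ be the inner integral in (ii). During a bounded time $u$, the
ballast moves by $\theta\mapsto\theta+u\Delta$ up to $O(\e^2)$, where
$\Delta=\Omega(j)-c(t)$. Thus
\[
 D(t+u)=\int f(t)\chi\,(e^{ikh\Delta}-1)e^{iku\Delta}\,dx+o(1).
\]
This settles $k=0$. For $k\ne0$ and fixed $\Lambda$, it gives
\begin{equation}\label{wiener}
 \frac1\Lambda\int_0^\Lambda|D(t+u)|^2du\le
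 C\iint\frac{|\Delta|\,d\mu_t(\Delta)\,d\mu_t(\Delta')}
 {1+\Lambda|\Delta-\Delta'|}+o(1).
\end{equation}
Here $\mu_t$ is the distribution of $\Delta$ at time $t$ under the area
measure of the initial trap, and $C$ is independent of $\Lambda$.

By Lemma~\ref{lem:release},
$\Delta=c(\min\{t,t_{\rm ex}\})-c(t)+O(\e)$. The function $A_{\min}$ is
continuous and $\hat c$ is strictly decreasing. Hence, by
\eqref{trapped}, for each $\tau<\tau_\infty$ the measure
$\mu_{\tau/\e^2}$ converges weakly to a measure with no atom outside
$\Delta=0$. At $t=\tau/\e^2$, the right side of \eqref{wiener} therefore
tends to zero when we let $\e\to0$ and then $\Lambda\to\infty$.
Integration in $\tau$ and dominated convergence give (ii).
\end{proof}

\section{Slow drift and finite growth}\label{sec:closing}

We now show that $T_\e=\tau_1\e^{-2}$ and follow the outer particle.

\begin{proposition}\label{prop:bounded}
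There exist $T>0$ and a solution of \eqref{euler} satisfying \eqref{data}
whose flow $\Phi_t$ obeys $\Phi_t(0)=0$ and
\[
 |\Phi_t(\rho)|>N+\tfrac12,\qquad T\le t\le NT .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The slow variables and the ballast.}
The right side of \eqref{reduced} at time $\tau$ is Lipschitz in the path
$p|_{[0,\tau]}$, for the uniform norm. Lemma~\ref{lem:limit}(i) and
Gr\"onwall's inequality give $\hat p=p^0$ on $[0,\tau_\infty]$. Hence
\begin{equation}\label{pclose}
 \sup_{t\le T_\e}|p(t)-p^0(\e^2t)|=o(1).
\end{equation}
By Lemma~\ref{lem:release}, the support of $f$ stays a fixed distance
from $\partial\mathcal A$.

\medskip\noindent
\textbf{Step 2: The equation for $z$.}
We claim that on $[0,T_\e]$,
\begin{equation}\label{z}
\begin{gathered}
 \dot z=Lz+\Pi(V\partial z)+\e^4R(p,f)+\mathrm{Err},\\
 \|V\|_3\le C\e^2,\qquad \|\mathrm{Err}\|_3\le C\e^2\|z\|_3+o(\e^4).
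\end{gathered}
\end{equation}
Here $R$ takes values in $\X^3$ and is independent of $\e$. It is
continuous in $(p,f)$ when $f$ ranges over a bounded set of measures on
$\mathcal A$ with the weak-$*$ topology.

We first differentiate $\mathcal Rf$. Since
$\cH_c=\cH_{\Omega(j')}+\Omega(j')-c$, the response $\zeta^{x'}$ solves
\eqref{linear} exactly when $x'$ rotates at speed $\Omega(j')-c$. The
remaining terms of \eqref{particle} give
\begin{equation}\label{Rf}
 \frac d{dt}\mathcal Rf=L\mathcal Rf+\mathcal Bf+\e^2R_1(p,f)+o(\e^2),
\end{equation}
where $R_1$ integrates $f$ against a smooth kernel depending on $p$.

Now put $\tilde Y=Y_1+\mathcal Rf$, which is bounded in every $\X^n$, and
$Y^{\rm a}=Y_0+\e^2\tilde Y$. Since the $F_i$ are of transport type and
$\|z\|_3\le\e^2$, replacing $Y$ by $Y^{\rm a}$ in the first line of
\eqref{system} changes the right side by
$Lz+\Pi(V\partial z)+O(\e^2\|z\|_3)$, with $\|V\|_3\le C\e^2$. In the
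second line the change is $O(\e^2\|z\|_3)$.

Next expand $F_i(Y^{\rm a})$ and $G_i(Y^{\rm a})$ about $Y_0$, and subtract
$\dot Y^{\rm a}$. The terms of order $\e^2$ cancel by \eqref{Y1} and
\eqref{Rf}. The coefficient of $\e^4$ is
\begin{multline*}
 \tfrac12\partial_Y^2F_0[\tilde Y,\tilde Y]+\partial_YF_1\tilde Y+F_2f-R_1\\
 -(\partial_cY_0,\partial_\phi Y_0,0)\cdot(\partial_YG_1\tilde Y+G_2f)
 -\partial_pY_1\cdot\e^{-2}\dot p ,
\end{multline*}
with all maps evaluated at $Y_0$. By \eqref{slow} and \eqref{xidot}, it
has the form $R(p,f)+o(1)$. This proves \eqref{z}.

\medskip\noindent
\textbf{Step 3: Averaging.}
Write $R(t)=R(p(t),f(t))$, extended as a constant to $t<0$. The map $R$ is
uniformly continuous on its compact domain. Lemma~\ref{lem:limit}(ii) and
$\dot p=O(\e^2)$ therefore imply that, for each fixed $\Lambda\ge1$,
\begin{equation}\label{average}
 \e^2\int_0^{T_\e}\|R-R_\Lambda\|_3\,dt\to0,\qquad
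 R_\Lambda(t):=\frac1\Lambda\int_0^\Lambda R(t-h)\,dh .
\end{equation}
Also $\|\dot R_\Lambda\|_3\le C/\Lambda$. Set
$\hat z=z+\e^4L^{-1}R_\Lambda$. By Lemma~\ref{lem:steady}(ii), the added
term is $O(\e^4)$ in $\X^4$. So $\hat z$ satisfies \eqref{z} with $R$
replaced by $R-R_\Lambda+O(\Lambda^{-1})$.

Let $\mathsf e=\mathcal E(\hat z,\hat z)^{1/2}$. By
Lemma~\ref{lem:steady}(iii) and $\dot c=O(\e^2)$,
\[
 \dot{\mathsf e}\le C\e^2\mathsf e
 +C\e^4\bigl(\|R-R_\Lambda\|_3+\Lambda^{-1}+o(1)\bigr),
 \qquad \mathsf e(0)=O(\e^4),
\]
with $C$ independent of $\Lambda$. Since $T_\e\le\tau_1\e^{-2}$,
Gr\"onwall's inequality and \eqref{average} yield
\[
 \limsup_{\e\to0}\ \e^{-2}\sup_{t\le T_\e}\|z(t)\|_3\le C/\Lambda .
\]
As $\Lambda$ is arbitrary, $\|z\|_3=o(\e^2)$. With Step~1, this shows that
no condition in \eqref{boot} is saturated. Hence $T_\e=\tau_1\e^{-2}$ for
all small $\e$ in our sequence.

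\medskip\noindent
\textbf{Step 4: The outer particle.}
Consider the particle $X(t)$ that starts at the center of $H_{\rm out}$.
It has $w=0$ initially, so $|X(0)|^2=\Gamma/c^0(0)=\rho^2$. By
Lemma~\ref{lem:adiabatic}, it keeps $a=o(1)$, and so $w$ stays bounded.
By \eqref{pclose},
\[
 |X(t)|^2=\frac\Gamma{c^0(\e^2t)}+o(1)\ge(N+1)^2-o(1),\qquad
 \tau_N\le\e^2t\le\tau_1 .
\]
Fix a small $\e$, put $T=\tau_N\e^{-2}$, and use \eqref{ratio}. After a
rotation we have $X(0)=\rho$. The origin is fixed by $m$-fold symmetry.
\end{proof}

\section{Proof of the main theorems}\label{sec:patch}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
We may assume $N>\rho$ and $\delta<1$. Let $\omega_0$, $\Phi$ and $T$ be
the initial vorticity, the flow and the time from
Proposition~\ref{prop:bounded}.

Consider the closed squares of a grid of mesh $1/n$ that meet
$B_{1+\delta}\cup[0,\rho]$. Inside each such square $Q$, take a strictly
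smaller concentric square of positive area, this area being within
$n^{-3}$ of $\int_Q\omega_0$. Join the small squares by thin corridors
along a spanning tree of adjacent grid squares, and round the corners. We
obtain smooth simply connected domains $D^n$ with
$\one_{D^n}\rightharpoonup\omega_0$ weakly-$*$ in $L^\infty$. For large
$n$ they lie in the $2\delta$-neighborhood of $B_1\cup[0,\rho]$. They
contain points converging to $0$ and points converging to $\rho$. Since
$0\le\omega_0\le1$,
\[
 |D^n\triangle B_1|=\pi+|D^n|-2|D^n\cap B_1|\longrightarrow
 \|\omega_0-\one_{B_1}\|_{L^1}<\delta .
\]

The Euler flows $\Phi^n$ of these patches converge to $\Phi$, locally
uniformly in $(t,x)$. Indeed, their velocities are uniformly bounded and
log-Lipschitz, so every subsequence has a further subsequence along which
the flows converge. We may pass to the limit in
\[
 u^n(t,x)=\frac1{2\pi}\int\frac{(x-\Phi_t^n(y))^\perp}{|x-\Phi^n_t(y)|^2}
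 \one_{D^n}(y)\,dy,
\]
because the region $|x-\Phi^n_t(y)|<r$ contributes $O(r)$, uniformly in
$n$. The limit is thus the flow of a Yudovich solution with data
$\omega_0$, and it equals $\Phi$ by uniqueness.

For large $n$ it follows that $\diam\Phi^n_t(D^n)>N$ on $[T,NT]$. A
dilation by a factor $1+O(\delta)$ makes the area exactly $\pi$, and
dilations map patch solutions to patch solutions without changing time.
Since $N$ and $\delta$ were arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:disk} with $\rho=5/2$, with $2N$ in place of $N$,
and with $\delta$ reduced so that $\delta<\sqrt\pi-7/4$. The set
$B_1\cup[0,5/2]$ lies in the closed disk of radius $7/4$ about $3/4$.
Therefore $\pi^{-1/2}(D_0-3/4)$ is contained in $B_1$, has area one, and
has the required properties.
\end{proof}

\appendix

\section{The velocity on a contour}

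\begin{lemma}\label{lem:trace}
Let $n\ge3$ be an integer. The boundary velocity of a patch,
\[
 X\longmapsto-\frac1{2\pi}\int_{-\pi}^{\pi}
 \log|X(\vartheta)-X(\vartheta-h)|\,\partial X(\vartheta-h)\,dh,
\]
is a smooth map from the open set of regular embedded $H^n$ curves to
$H^n$.
\end{lemma}

\begin{proof}
This is the usual estimate of contour dynamics; compare
\cite[Chapter~8]{MB}. Write $\delta_hX=X(\vartheta)-X(\vartheta-h)$. The
quotient $\delta_hX/h$ is bounded in $H^{n-1}$ and bounded away from zero,
uniformly in $h$. Apply $\partial_\vartheta^n$. By the product rule in
$H^{n-1}$, all terms are bounded in $L^2$, except possibly those containing
$\delta_h\partial^nX$ or $\partial^{n+1}X(\vartheta-h)$. In the latter we
integrate by parts in $h$. Both are then sums of terms
\[
 \mathrm{p.v.}\!\int_{-\pi}^\pi\frac{k(\vartheta,h)}h\,
 \partial^nX(\vartheta-h)\,dh,\qquad
 \partial^nX(\vartheta)\ \mathrm{p.v.}\!\int_{-\pi}^\pi
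 \frac{k(\vartheta,h)}h\,dh .
\]
Here $k$ is bounded and Lipschitz in $h$, since $X\in C^2$. Replacing
$k(\vartheta,h)$ by $k(\vartheta,0)$ leaves a Hilbert transform and an
operator with bounded kernel, both bounded on $L^2$.

A derivative of any order with respect to $X$ has the same structure,
with some copies of $X$ replaced by the directions of differentiation. So
all these derivatives are locally bounded, and the map is smooth.
\end{proof}

\section{Steady shapes and positivity of the energy}\label{app:steady}

\begin{proof}[Proof of Lemma~\ref{lem:steady}]
The three components of $F_0$ are decoupled. The $\zeta$ component is
affine, with linear part $-\partial\cH_c$. Lemma~\ref{lem:response} gives
its zero, its invertibility, and a coercive form $\mathcal Q$ with
$\mathcal Q(z,Lz)=0$. We now obtain the same for a satellite, writing
$\varpi=\omega_\pm$ and $S=\sigma-2c<0$.

\medskip\noindent
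\textbf{Step 1: The ellipses.}
Let $\e=0$. Take an ellipse with semiaxes $\ell_1,\ell_2$ along $y_1,y_2$,
and put $Q=(\ell_2-\ell_1)/(\ell_2+\ell_1)$. Inside it, the total stream
function is, up to a constant,
\[
 \frac{\varpi(\ell_2y_1^2+\ell_1y_2^2)}{2(\ell_1+\ell_2)}+\frac S2y_1^2 .
\]
This is constant on the boundary exactly when
\[
 \frac S\varpi=\frac{Q(1+Q)}{1-Q}.
\]
The right side is a diffeomorphism from $(1-\sqrt2,1)$ onto
$(2\sqrt2-3,\infty)$. We have $S/\omega_->0$, and
$S/\omega_+\ge-2c>2\sqrt2-3$ by \eqref{band}. So both satellites have
steady elliptical shapes with $1-\sqrt2<Q<1$, depending smoothly on $c$.
On the boundary $X=\ell_1\cos\alpha+i\ell_2\sin\alpha$, particles move
with $\dot\alpha=\varpi(1+Q)/2$.

\medskip\noindent
\textbf{Step 2: The linearization.}
Let $X(\vartheta)=\sqrt{2\eta}\,e^{i\vartheta}$ be a steady shape, for any
$\e$. Variations $z$ of $\eta$ that preserve the area and the centroid
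satisfy
\begin{equation}\label{tangent}
 \int z\,d\vartheta=0,\qquad\int Xz\,d\vartheta=0 .
\end{equation}
By \eqref{graph}, the linearized equation is
\[
 Lz=-\partial\bigl(\cH z-\lambda(z)\cdot X\bigr),\qquad
 \cH z=\nu z+\frac\varpi{2\pi}\int\log|X-X(\vartheta')|\,z(\vartheta')
 \,d\vartheta'.
\]
Here $\nu=\dot\vartheta$ is the angular speed of boundary particles, and
$\lambda(z)\in\mathbb R^2$ is the variation of the mean of $\nabla\Psi$.
The function $Lz$ also satisfies \eqref{tangent}, because $F_0$ preserves
the area and the centroid. The symmetric form
$\mathcal Q(z,\tilde z)=\varpi\int\tilde z\,\cH z$ therefore satisfies
\[
 \mathcal Q(z,Lz)=\varpi\int\bigl(\cH z-\lambda(z)\cdot X\bigr)Lz\,d\vartheta=0 .
\]

For the ellipse, write $z\,d\vartheta=\tilde z\,d\alpha$. Then
$\int\nu z^2d\vartheta=\dot\alpha\int\tilde z^2d\alpha$, and
\eqref{tangent} says that
$\tilde z=\sum_{k\ge2}(u_k\cos k\alpha+v_k\sin k\alpha)$. Up to a constant,
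\[
 \log|X(\alpha)-X(\alpha')|=-\sum_{k\ge1}
 \frac{\cos k(\alpha-\alpha')+(-Q)^k\cos k(\alpha+\alpha')}k .
\]
Consequently
\begin{align*}
 \mathcal Q(z,z)&\ge\frac{\pi\varpi^2}2\sum_{k\ge2}
 \Bigl(1+Q-\frac{1+|Q|^k}k\Bigr)(u_k^2+v_k^2)\\
 &\ge\frac{\varpi^2}4\,(1+2Q-Q^2)\,\|\tilde z\|_{L^2}^2 .
\end{align*}
The last factor in parentheses is positive for $1-\sqrt2<Q<1$. So
$\mathcal Q$ is coercive.

\medskip\noindent
\textbf{Step 3: Continuation to $\e>0$.}
The kernel $\log|X(\vartheta)-X(\vartheta')|$ differs from
$\log|e^{i\vartheta}-e^{i\vartheta'}|$ by a smooth function. Thus $L$
equals $-\nu\partial$ plus an operator bounded on every $H^n$, and $\nu$
does not vanish. So $L$ is Fredholm of index zero from $H^{n+1}$ to $H^n$
under the constraints \eqref{tangent}. If $Lz=0$, then $\cH z$ is an
affine function of $X$. This gives $\mathcal Q(z,z)=0$, and hence $z=0$.
So $L$ is an isomorphism.

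The implicit function theorem now gives locally unique steady shapes in
$H^4$ for small $\e$. They are smooth, since the steady equation and
Lemma~\ref{lem:trace} express $\partial\eta$ as a function with the same
regularity as $\eta$. Coercivity and $\nu\ne0$ persist. So $L$ remains an
isomorphism for every $n$, and the shapes depend smoothly on the
parameters in every $H^n$. They are symmetric by uniqueness, because
$\Psi$ is even in $y_2$. This proves (i) and (ii).

\medskip\noindent
\textbf{Step 4: The higher energy.}
Passing to the coordinates of $\X^n$ changes $L$ and $\mathcal Q$ only by
smoothing terms of finite rank. Sum the forms $\mathcal Q$ over the three
components, and set
\[
 \mathcal E(z,\tilde z)=\mathcal Q(L^3z,L^3\tilde z).
\]
This inner product is equivalent to that of $\X^3$, it is smooth in
$(c,\e)$, and $\mathcal E(z,Lz)=0$.

Put $g=L^3z$. Since $L^3+\nu^3\partial^3$ has order two, the product rule
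gives
\[
 \|L^3\Pi(V\partial z)-V\partial g\|_{L^2}\le C\|V\|_3\|z\|_3 .
\]
The form $\mathcal Q$ is an $L^2$ product with a smooth weight, plus a form
bounded on $L^2\times H^{-1}$. Integrating by parts in the first part, we
get $|\mathcal Q(g,V\partial g)|\le C\|V\|_{C^1}\|g\|_{L^2}^2$. This proves
(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov, and A.~I. Neishtadt,
\emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed.,
Springer, 2006.

\bibitem{BBP} H.~L. Berk, B.~N. Breizman, and N.~V. Petviashvili,
\emph{Spontaneous hole-clump pair creation in weakly unstable plasmas},
Phys. Lett. A \textbf{234} (1997), 213--218.

\bibitem{BC} A.~L. Bertozzi and P.~Constantin, \emph{Global regularity for
vortex patches}, Comm. Math. Phys. \textbf{152} (1993), 19--28.

\bibitem{CFW} D.~Cao, J.~Fan, and G.~Wang, \emph{An improved bound on the
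support diameter of nonnegative planar Euler vorticity}, arXiv:2609.16869
(2026).

\bibitem{Chemin} J.-Y. Chemin, \emph{Persistance de structures
g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 517--542.

\bibitem{CJ} K.~Choi and I.-J. Jeong, \emph{Growth of perimeter for vortex
patches in a bulk}, Appl. Math. Lett. \textbf{113} (2021), 106857.

\bibitem{DEJ} T.~D. Drivas, T.~M. Elgindi, and I.-J. Jeong, \emph{Twisting
in Hamiltonian flows and perfect fluids}, Invent. Math. \textbf{238}
(2024), 331--370.

\bibitem{FGL} J.~Fan, D.~Guo, and X.~Luo, \emph{Large diameter growth for
vortex patches}, arXiv:2611.23059 (2026).

\bibitem{Hen} J.~Henrard, \emph{Capture into resonance: an extension of the
use of adiabatic invariants}, Celestial Mech. \textbf{27} (1982), 3--22.

\bibitem{ISG} D.~Iftimie, T.~C. Sideris, and P.~Gamblin, \emph{On the
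evolution of compactly supported planar vorticity}, Comm. Partial
Differential Equations \textbf{24} (1999), 1709--1730.

\bibitem{Kida} S.~Kida, \emph{Motion of an elliptic vortex in a uniform
shear flow}, J. Phys. Soc. Japan \textbf{50} (1981), 3517--3520.

\bibitem{Love} A.~E.~H. Love, \emph{On the stability of certain vortex
motions}, Proc. London Math. Soc. \textbf{25} (1893), 18--42.

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and
incompressible flow}, Cambridge University Press, 2002.

\bibitem{Mar} C.~Marchioro, \emph{Bounds on the growth of the support of a
vortex patch}, Comm. Math. Phys. \textbf{164} (1994), 507--524.

\bibitem{MP} C.~Marchioro and M.~Pulvirenti, \emph{Vortices and
localization in Euler flows}, Comm. Math. Phys. \textbf{154} (1993),
49--61.

\bibitem{MS} D.~W. Moore and P.~G. Saffman, \emph{Structure of a line
vortex in an imposed strain}, Aircraft Wake Turbulence and Its Detection,
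Plenum, 1971, pp.~339--354.

\bibitem{SD} D.~A. Schecter and D.~H.~E. Dubin, \emph{Vortex motion driven
by a background vorticity gradient}, Phys. Rev. Lett. \textbf{83} (1999),
2191--2194.

\bibitem{SV} T.~C. Sideris and L.~Vega, \emph{Stability in $L^1$ of
circular vortex patches}, Proc. Amer. Math. Soc. \textbf{137} (2009),
4199--4202.

\bibitem{WP} Y.~H. Wan and M.~Pulvirenti, \emph{Nonlinear stability of
circular vortex patches}, Comm. Math. Phys. \textbf{99} (1985), 435--450.

\bibitem{Yud} V.~I. Yudovich, \emph{Non-stationary flows of an ideal
incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963),
1032--1066.

\bibitem{Zb} S.~Zbarsky, \emph{From point vortices to vortex patches in
self-similar expanding configurations}, Comm. Math. Phys. \textbf{388}
(2021), 707--733.

\end{thebibliography}
\end{document}
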